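\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Dm}{\Diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\tg}[1]{\mathsf{#1}}
\newcommand{\fm}[1]{\mathit{#1}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Rr}{\mathrm{Ref}^{\bullet}}
\begin{document}

\title{On the possible complexities of validity\\ in finite Kripke frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} Validity of a fixed propositional formula in a given
finite Kripke frame is a problem in coNP. We determine which
complexities such problems can have. Every nontrivial language in NP is
logspace equivalent to refutability of some intuitionistic formula in
finite rooted frames. Over all finite frames, one obtains exactly the
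degrees of those languages in NP which absorb disjunctions of their own
instances. The number of variables is bounded independently of the
language, and the result for all frames carries over to modal formulas.
Hence, unless P $=$ NP, frame validity has no dichotomy between P and
coNP-complete, and its tractability is undecidable.
\end{quote}

\begin{quote}
{\bf Keywords.} intuitionistic logic, modal logic, correspondence
theory, finite model theory, frame validity, complexity dichotomy.
\end{quote}

This paper belongs to the correspondence theory of finite frames. A
modal or intuitionistic formula defines a class of finite frames, and
one can measure the formula by the cost of recognizing this class.
Chagrov and Chagrova \cite{CC95} proved that first-order definability of
the class is an undecidable property of modal formulas. More recently,
van Benthem, ten Cate and Yang \cite{BCY26} showed that a hierarchy of
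correspondence languages survives over finite frames under standard
complexity assumptions. Takahashi \cite{Ta26} used membership in uniform
$\mathrm{AC}^0$ as a necessary condition for elementarity. At the other
end of the scale, Rz\c{a}\.zewski and Stronkowski \cite{RS25} obtained
NP-completeness results for the closely related problem of finding
p-morphisms between finite posets.

These results lead to a classification problem: which complexities
occur? In particular, is validity of a fixed formula always either in P
or coNP-complete? We have not seen this stated as a formal conjecture,
and we know of no earlier answer. There are analogies in both
directions. Refuting a formula means colouring a frame subject to fixed
constraints, and refutability is inherited by p-morphic preimages. This
resembles finite-domain constraint satisfaction, where a dichotomy holds
\cite{Bu17,Zh20}. On the other hand, Feder and Vardi \cite{FV98} showed
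that several modest extensions of constraint satisfaction represent all
of NP. A similar phenomenon is known for description logics with closed
predicates \cite{LSW19}.

We solve the classification problem up to logspace reductions, and show
that all possible complexities occur already for intuitionistic
formulas. It is not enough to encode a language $L$ in frames. The
formula must also be no harder than $L$ on \emph{every other} frame,
including all collapsed and unravelled versions of the intended ones.
Moreover, this has to be achieved with one partial order and with
variables ranging over upward closed sets only.

The overall plan is the one of \cite{FV98}: describe computations on
grids and make malformed inputs trivial. Simulating second-order
conditions by frame validity goes back to Thomason \cite{Th75}. Naming
the levels of a ladder-shaped frame by formulas is a technique of Fine
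\cite{Fi74} and Shehtman \cite{Sh78}; see also \cite{CZ97}. What we add
is a formula whose behaviour can be described exactly on all finite
posets.

Section \ref{S:prel} sets up notation. Section \ref{S:pic} puts NP
problems into a normal form based on tilings. Section \ref{S:lad}
introduces coordinates in a frame, and Section \ref{S:proper} uses them
to describe grids. Section \ref{S:main} proves the main theorem and its
corollaries, and Section \ref{S:con} discusses the limits of the method.

\section{Preliminaries}\label{S:prel}

Unless stated otherwise, a \emph{frame} is a finite non-empty poset. We
write $\up x=\{y\mid x\leq y\}$ and say that $x$ \emph{sees} the points
of $\up x$. A frame is \emph{rooted} if one of its points sees all
points. A \emph{valuation} assigns an upward closed set to every
variable. For an intuitionistic formula $\varphi$, let $\Rf(\varphi)$ be
the set of frames in which $\varphi$ fails at some point under some
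valuation. Let $\Rr(\varphi)$ be the set of rooted frames in
$\Rf(\varphi)$. Frames are coded by adjacency matrices, and a word which
codes no frame belongs to neither set. Both sets are in NP, and validity
is the complementary problem.

For languages, $\leq$ denotes logspace many-one reducibility and
$\equiv$ the corresponding equivalence. A language
$L\subseteq\{0,1\}^*$ is \emph{nontrivial} if neither it nor its
complement is empty. We write $L^\vee$ for the set of finite lists of
words at least one of which is in $L$. The condition $L^\vee\leq L$ is
the logspace version of having an OR-function of unbounded arity
\cite{CK95}. The languages $L$ and $L^\vee$ are always equivalent under
polynomial-time Turing reductions.

It is convenient to use an auxiliary language with the classical
connectives and an operator $\Dm$, where $\Dm\alpha$ is true at $x$ iff
$\alpha$ is true at some $y\geq x$. We call its formulas
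\emph{conditions}. Their variables still range over upward closed sets.
The truth of a condition at $x$ depends only on $\up x$. The following
fact is standard and goes back to \cite{MT46}.

\begin{lemma}\label{L:trans}
From a condition $\theta$ one can compute an intuitionistic formula
$\varphi$ in the same variables such that $F\in\Rf(\varphi)$ iff
$\theta$ is true at some point of $F$ under some valuation.
\end{lemma}

\begin{proof}
By induction, the truth set of every condition can be written, uniformly
in the model, as a finite union
$\bigcup_i(\|\alpha_i\|\setminus\|\beta_i\|)$, where $\|\alpha_i\|$ and
$\|\beta_i\|$ are truth sets of intuitionistic formulas. For the Boolean
steps, use disjunctive normal form and the connectives
$\wedge,\vee,\top,\bot$. Applying $\Dm$ to such a union gives the
complement of $\|\bigwedge_i(\alpha_i\to\beta_i)\|$, which has the
required form. Finally, take the union representing $\theta$ and put
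$\varphi=\bigwedge_i(\alpha_i\to\beta_i)$. Then $\varphi$ fails at $x$
iff $\Dm\theta$ is true at $x$.
\end{proof}

\section{Pictures and tilings}\label{S:pic}

To keep the number of variables bounded, we obtain all languages from a
single one. For a language $U$ and a word $\pi$, let $U_\pi$ be the set
of words in $U$ which begin with $\pi$.

\begin{lemma}\label{L:univ}
There is $U\in\mathrm{NP}$ such that for every nontrivial
$L\in\mathrm{NP}$ there is $\pi\in\{0,1\}^*$ with $U_\pi\equiv L$. One
can compute $\pi$ from a nondeterministic machine for $L$ and a
polynomial time bound for it.
\end{lemma}

\begin{proof}
Let $\pi(M,d)$ be a standard prefix-free code of a nondeterministic
machine $M$ and a number $d$ in unary. Let $\langle w\rangle$ be $w$
with every bit doubled and $01$ appended. Put
\[
U=\{\pi(M,d)\langle w\rangle 1^t\mid t=(|w|+2)^d
\text{ and $M$ accepts $w$ within $t$ steps}\}.
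\]
This language is in NP. Suppose $M$ accepts $L$ in time $(|w|+2)^d$, and
let $\pi=\pi(M,d)$. The map $w\mapsto\pi\langle w\rangle1^{(|w|+2)^d}$
reduces $L$ to $U_\pi$. Conversely, send every word of this form to $w$,
and every other word to a fixed word outside $L$.
\end{proof}

We fix this $U$ for the rest of the paper. Let
$\Phi=\{\tg N,\tg S,\tg W,\tg E,\tg 0,\tg 1\}$. The \emph{letter} of a
set $Q\subseteq\Phi$ is $0$ if $Q\cap\{\tg 0,\tg 1\}=\{\tg 0\}$, is $1$
if this intersection is $\{\tg 1\}$, and is $\#$ otherwise.

\begin{definition}
A \emph{picture} is a map $P$ from $\{0,\dots,n\}\times\{0,\dots,m\}$ to
subsets of $\Phi$ such that $\tg N,\tg S,\tg W,\tg E$ belong to $P(i,j)$
iff $i=0$, $i=n$, $j=0$, $j=m$, respectively.

A \emph{tile system} consists of a finite set $G$, relations
$H,V\subseteq G^2$ and a map $\lambda$ from $G$ to subsets of $\Phi$. A
\emph{tiling} of $P$ is a family of elements $g_{ij}\in G$ such that
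$\lambda(g_{ij})=P(i,j)$, $(g_{ij},g_{i,j+1})\in H$ and
$(g_{ij},g_{i+1,j})\in V$ whenever the indices are in range.
\end{definition}

We use the usual simulation of machines by tiles \cite{EB97}, with one
precaution. A picture might be large enough for some computations but
too small for others. Its tileability could then be harder to decide
than the language we wish to represent. A clock excludes this.

\begin{lemma}\label{L:tiles}
There are a tile system and a function $f$, with $f(k)\geq k+2$ and
$1^k\mapsto1^{f(k)}$ computable in logspace, such that a picture has a
tiling iff for some $u\in U$ the following holds:
\begin{equation}\label{E:carry}
\text{row $0$ spells $u\#\cdots\#$, \quad and \quad}
f(|u|)\leq n+1\leq m.
\end{equation}
\end{lemma}

\begin{proof}
We use three one-tape machines with blank symbol $\#$. They start on
square $0$ and never move to the left of it.

The first is a nondeterministic machine accepting $U$ in time $(k+2)^d$
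on inputs of length $k$, where $d\geq1$. After accepting, it idles in
its accepting state.

The second is deterministic and treats $0$ and $1$ alike. It moves $d$
markers, like an odometer, through all placements on the first $k+2$
squares. Then it accepts and idles. Let $f(k)\geq(k+2)^d$ be the time at
which it accepts. Given the input, a configuration of this machine is
described by a state and a bounded number of positions of size $O(k)$.
So $f$ is polynomially bounded, and $1^{f(k)}$ can be computed in
logspace by simulation.

The third machine has a single state, which is accepting, and always
moves right.

To each machine we attach square tiles, written as (top, bottom, left,
right). For all tape symbols $s$ and states $q$ we take
\[
(s,s,-,-),\qquad (s,(q,s),(q,\rightarrow),-),\qquad
(s,(q,s),-,(q,\leftarrow)).
\]
For an instruction which reads $s$ in state $q$, writes $s'$, enters
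$q'$, and moves right, moves left or stays, we take respectively
\[
((q,s),s',-,(q',\rightarrow)),\quad ((q,s),s',(q',\leftarrow),-),\quad
((q,s),(q',s'),-,-).
\]
Consider matching rows of tiles with outer sides $-$ whose top is a
given configuration. Every vertical side other than $-$ must belong to
the tile under the head. Hence the bottoms of these rows are exactly the
successor configurations in which the head stays within the row.

An element of $G$ consists of a set $Q\subseteq\Phi$, which is its
$\lambda$-value, and one tile for each machine. We impose three
restrictions. If $\tg W\in Q$ the left sides are $-$, and if
$\tg E\in Q$ the right sides are $-$. If $\tg N\in Q$, the tops show the
letter of $Q$, paired with the initial state if $\tg W\in Q$ and with no
state otherwise. If $\tg S\in Q$, no bottom shows a non-accepting state.
The relations $H$ and $V$ require adjacent sides to match. In addition,
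$H$ forbids the letter $\#$ to be followed by $0$ or $1$ when
$\tg N\in Q$.

Thus a tiling exists iff row $0$ spells some $u\#\cdots\#$ with
$u\in\{0,1\}^*$, and each machine has a computation on $u$ of $n+1$
steps which stays within columns $0,\dots,m$ and ends in an accepting
state. For the third machine this means $n+1\leq m$, and then the space
restriction is vacuous for the other two. For the second it then means
$f(|u|)\leq n+1$. Given both inequalities, for the first it means
$u\in U$.
\end{proof}

We fix this tile system and this $f$. A picture \emph{carries} a word
$u\in\{0,1\}^*$ if \eqref{E:carry} holds. A picture carries at most one
word, and one can find this word, or see that there is none, in
logspace.

\section{Tags and ladders}\label{S:lad}

We first name the maximal points of a frame. Take the complete graph on
the sixteen symbols
\[
\tg a_0,\tg a_1,\tg a_2,\quad \tg b_0,\tg b_1,\tg b_2,\quad
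\tg l,\tg r,\tg h,\tg v,\quad \tg N,\tg S,\tg W,\tg E,\tg 0,\tg 1,
\]
and attach to the $i$-th of them a path with $i$ new vertices. Call the
resulting graph $\Gamma$ and its vertex set $T$. An automorphism of
$\Gamma$ preserves the set of vertices of degree greater than $2$ and
the lengths of the attached paths. Hence it is the identity. We call the
elements of $T$ \emph{tags} and also use them as variables.

\begin{definition}
Let $\tau$ be a bijection from $T$ onto the set of maximal points of
$\up x$. The \emph{trace} of $y\geq x$ is $\{t\in T\mid y\leq\tau(t)\}$.
The pair $(x,\tau)$ is a \emph{tagging} if every edge of $\Gamma$ is the
trace of some $y\geq x$. A condition is \emph{satisfiable at $(x,\tau)$}
if it is true at $x$ under some valuation which gives every tag $t$ the
value $\{\tau(t)\}$.
\end{definition}

For $Q\subseteq T$, let
$[Q]=\bigwedge_{t\in Q}\Dm t\wedge\bigwedge_{t\in T\setminus Q}\neg\Dm t$.
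With new variables $z_0,\dots,z_{|T|}$, put
\begin{align*}
\fm{wide}&=\bigwedge_i\Dm z_i\wedge\bigwedge_{i\neq j}\neg\Dm(z_i\wedge z_j),\\
\fm{tag}&=\bigwedge_{t\in T}\Dm t\wedge
 \bigwedge_{s\neq t}\neg\Dm(s\wedge t)\wedge
 \bigwedge_{\{s,t\}\text{ an edge of }\Gamma}\Dm[\{s,t\}].
\end{align*}

\begin{lemma}\label{L:tag}
Let $x$ be a point of a frame.
\begin{enumerate}
\item Some valuation makes $\fm{wide}$ true at $x$ iff $x$ sees more
than $|T|$ maximal points.
\item Suppose $x$ sees at most $|T|$ maximal points, and tags occur in
$\chi$ only in the form $\Dm t$. Then some valuation makes
$\fm{tag}\wedge\chi$ true at $x$ iff $\chi$ is satisfiable at some
tagging $(x,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every non-empty upward closed set contains a maximal point, and the
singleton of a maximal point is upward closed. This gives Part 1.

In Part 2, the direction from right to left is immediate. Conversely,
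let $\fm{tag}\wedge\chi$ be true at $x$. Within $\up x$, the values of
the tags are $|T|$ disjoint non-empty upward closed sets. So each $t$ is
true at exactly one maximal point $\tau(t)\geq x$, and $\tau$ is a
bijection onto the maximal points of $\up x$. For $y\geq x$, the
condition $\Dm t$ is true at $y$ iff $y\leq\tau(t)$. Hence $(x,\tau)$ is
a tagging, and shrinking the value of each $t$ to $\{\tau(t)\}$ does not
affect $\chi$ at $x$.
\end{proof}

In all further building blocks, tags occur only in the form $\Dm t$.
When a tagging $(x,\tau)$ is given, we work inside $\up x$ and identify
a condition with its truth set there. Put
\[
A=\bigwedge_{t\notin\{\tg a_0,\tg a_1,\tg a_2\}}\neg\Dm t,\qquad
B=\bigwedge_{t\notin\{\tg b_0,\tg b_1,\tg b_2\}}\neg\Dm t.
\]
These two upward closed sets will serve as coordinate axes.

\begin{definition}
The \emph{ladder} $\Lambda_n$ has the points $(i,k)$ with
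$0\leq i\leq n$ and $k\in\mathbb Z_3$. Its order is given by
\[
(i',k')<(i,k)\iff i'\geq i+2,\ \text{ or }\ i'=i+1\text{ and }k'\neq k.
\]
The three points $(i,k)$ form \emph{level} $i$.
\end{definition}

Level $i$ consists of the points $y$ such that a longest chain in
$\up y$ has $i+1$ elements. So the levels are determined by the order.

Let $D$ be $A$ or $B$, and let $X=(X_0,X_1,X_2)$ be a triple of
conditions, indexed by $\mathbb Z_3$. Relative to $D$, define
\begin{align*}
\fm{all}(X)&=\bigwedge_k\Dm X_k,\qquad \fm{some}(X)=\bigvee_k\Dm X_k,\\
\fm{low}(X)&=D\wedge\fm{some}(X)\wedge\bigwedge_k\neg X_k,\\
X^+_k&=D\wedge\neg\Dm X_k\wedge\Dm X_{k+1}\wedge\Dm X_{k+2},\\
\fm{tri}_D(X)&=\fm{all}(X)\wedge\bigwedge_k\neg\Dm(X_k\wedge\neg D)
 \wedge\bigwedge_{k\neq l}\neg\Dm(X_k\wedge\Dm X_l).
\end{align*}
At $x$, the last condition says that the $X_k$ are non-empty subsets of
$D$, and that points from different $X_k$ are incomparable. With a new
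variable $z$, let
\[
\fm{two}(\alpha)=\Dm(\alpha\wedge z)\wedge\Dm(\alpha\wedge\neg z).
\]
Any two distinct points are separated by an upward closed set. So, if
$z$ does not occur in $\alpha$, some value of $z$ makes
$\fm{two}(\alpha)$ true at $x$ iff $\alpha$ has at least two points.

Now let $X_k=p_k\wedge\neg q_k$, with new variables $p_k,q_k$. Such a
condition can denote any singleton, because $\up y$ and
$\up y\setminus\{y\}$ are upward closed. Let $\fm{bad}_D$ be the
conjunction of $\fm{tri}_D(X)$ with
\begin{equation}\label{E:bad}
\bigvee_k\fm{two}(X_k^+)\ \vee\
\Dm\bigl(\fm{low}(X)\wedge\neg\fm{some}(X^+)\bigr)\ \vee\
\bigl(\fm{some}(X^+)\wedge\neg\fm{all}(X^+)\bigr).
\end{equation}
We say that a triple \emph{lists} a level if its members are the
singletons of the three points of that level, in some order.

\begin{lemma}\label{L:ladder}
Let $(x,\tau)$ be a tagging and let $D\in\{A,B\}$.
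\begin{enumerate}
\item Suppose $D\cong\Lambda_n$. Then $\fm{tri}_D(X)$ is true at $x$ iff
$X$ lists a level. If $X$ lists level $i<n$, then $X^+$ lists level
$i+1$. If $X$ lists level $n$, then all $X_k^+$ are empty.
\item The condition $\fm{bad}_D$ is unsatisfiable at $(x,\tau)$ iff $D$
is isomorphic to a ladder.
\end{enumerate}
\end{lemma}

\begin{proof}
(Part 1) Points whose levels differ by at least $2$ are comparable, and
a point is incomparable with just one point of an adjacent level. So the
three-element antichains of $\Lambda_n$ are exactly its levels. If
$\fm{tri}_D(X)$ is true, every choice of one point from each $X_k$ is
therefore a level. Two points of a level determine the third, so each
$X_k$ is a singleton. The converse is clear. Finally, $(i+1,k)$ is the
only point which sees the two points of level $i$ other than $(i,k)$ and
does not see $(i,k)$. This gives the claims about $X^+$.

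(Part 2) Suppose $D\cong\Lambda_n$ and $\fm{tri}_D(X)$ is true. Then $X$
lists a level $i$, and $\fm{low}(X)$ is the union of the levels with
index greater than $i$. Every point of this union sees a point of level
$i+1$. Together with Part 1, this makes all disjuncts of \eqref{E:bad}
false.

Conversely, suppose $\fm{bad}_D$ is unsatisfiable. We construct triples
$L_0,L_1,\dots$ of points with the following property: $L_0,\dots,L_i$
are the levels of a copy of $\Lambda_i$, and all remaining points of $D$
lie in $\fm{low}(L_i)$. For $L_0$ take the three maximal points of $D$.

Given $L_i$, let $X$ denote its three singletons. Then $\fm{tri}_D(X)$
is true, so \eqref{E:bad} is false for every value of $z$. If
$\fm{low}(X)$ is empty, then $D\cong\Lambda_i$. Otherwise, falsity of
the second disjunct shows that some $X_k^+$ is non-empty. By the third,
all three are non-empty, and by the first they are singletons $\{y_k\}$.
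Put $L_{i+1}=(y_0,y_1,y_2)$.

For $k\neq l$, the point $y_l$ sees $X_k$ and $y_k$ does not. Hence the
$y_k$ are pairwise incomparable. Each $y_k$ lies strictly below a point
of $L_i$, and that point is minimal in $L_0\cup\dots\cup L_i$. So $y_k$
is new and has no earlier point below it. Moreover, $y_k$ sees exactly
the two prescribed points of $L_i$, and through them all points of the
preceding levels. We have thus obtained a copy of $\Lambda_{i+1}$. By
falsity of the second disjunct, all remaining points of $D$ lie in
$\fm{low}(L_{i+1})$. Since $D$ is finite, the construction stops.
\end{proof}

This construction needs to remember only the current triple and a
counter. So one can decide in logspace whether $D$ is a ladder and, if
it is, compute its levels.

\section{Proper taggings}\label{S:proper}

Let $T_0=\{\tg a_0,\tg a_1,\tg a_2,\tg b_0,\tg b_1,\tg b_2\}$. Given a
tagging, the \emph{cells} are the points satisfying
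\[
C=\bigvee_{Q\subseteq\Phi}[T_0\cup Q].
\]
The \emph{label} of a cell is the corresponding set $Q$. Suppose that
$A$ and $B$ are ladders. The \emph{position} of a cell is the pair
$(i,j)$, where $i$ is greatest such that the cell sees all of level $i$
of $A$, and $j$ is defined in the same way from $B$. Every cell has a
position, since it sees level $0$ of both ladders.

Binary relations between cells are coded by points below them. Put
\begin{multline*}
\fm{link}_{\tg h}(\alpha,\beta)=
\Dm\bigl(\Dm\tg h\wedge\neg\Dm\tg v\wedge
\Dm(\Dm\tg l\wedge\neg\Dm\tg r\wedge\Dm\alpha)\\
{}\wedge\Dm(\Dm\tg r\wedge\neg\Dm\tg l\wedge\Dm\beta)\bigr),
\end{multline*}
and obtain $\fm{link}_{\tg v}$ by interchanging $\tg h$ and $\tg v$. For
$e\in\{\tg h,\tg v\}$ and cells $y,y'$, write $y\mathrel{R_e}y'$ if
$\fm{link}_e(\{y\},\{y'\})$ is true at $x$. Since $\Dm$ and $\wedge$
distribute over unions, for sets of cells $\alpha,\beta$ the condition
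$\fm{link}_e(\alpha,\beta)$ is true at $x$ iff $y\mathrel{R_e}y'$ for
some $y\in\alpha$ and $y'\in\beta$.

\begin{definition}\label{D:proper}
A tagging is \emph{proper} if all of the following hold:
\begin{enumerate}
\item[(P1)] Every two-element trace is an edge of $\Gamma$.
\item[(P2)] $A\cong\Lambda_n$ and $B\cong\Lambda_m$ for some $n,m$.
\item[(P3)] For all $i\leq n$ and $j\leq m$, exactly one cell $c_{ij}$
has position $(i,j)$.
\item[(P4)] The cells form an antichain.
\item[(P5)] $R_{\tg h}$ consists exactly of the pairs
$(c_{ij},c_{i,j+1})$, and $R_{\tg v}$ exactly of the pairs
$(c_{ij},c_{i+1,j})$.
\item[(P6)] The map sending $(i,j)$ to the label of $c_{ij}$ is a
picture.
\end{enumerate}
We call this map the picture of the tagging.
\end{definition}

\begin{lemma}\label{L:defect}
There is a condition $\fm{defect}$ which is satisfiable at a tagging iff
the tagging is not proper.
\end{lemma}

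\begin{proof}
Let $X$ be the triple used above, taken relative to $A$. Let $Y$ be a
triple of the same form in new variables, taken relative to $B$. Put
\begin{align*}
\fm{cell}(X,Y)&=C\wedge\fm{all}(X)\wedge\neg\fm{all}(X^+)
 \wedge\fm{all}(Y)\wedge\neg\fm{all}(Y^+),\\
\fm{first}(X)&=\Dm\Bigl(X_0\wedge\bigvee_{t\in T}[\{t\}]\Bigr).
\end{align*}
Abbreviate $c=\fm{cell}(X,Y)$, $c_{\tg h}=\fm{cell}(X,Y^+)$ and
$c_{\tg v}=\fm{cell}(X^+,Y)$. Let $\fm{ok}$ be the conjunction of
\begin{gather}
\Dm c\wedge\neg\fm{two}(c),\label{E:one}\\
\neg\Dm\bigl(c\wedge\Dm(C\wedge\neg c)\bigr),\label{E:anti}\\
\bigwedge_{e\in\{\tg h,\tg v\}}\Bigl(\neg\fm{link}_e(c,C\wedge\neg c_e)
 \wedge\bigl(\Dm c_e\to\fm{link}_e(c,c_e)\bigr)\Bigr),\label{E:link}\\
\bigl(\Dm(c\wedge\Dm\tg N)\leftrightarrow\fm{first}(X)\bigr)\wedge
\bigl(\Dm(c\wedge\Dm\tg S)\leftrightarrow\neg\fm{all}(X^+)\bigr),\label{E:ns}\\
\bigl(\Dm(c\wedge\Dm\tg W)\leftrightarrow\fm{first}(Y)\bigr)\wedge
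\bigl(\Dm(c\wedge\Dm\tg E)\leftrightarrow\neg\fm{all}(Y^+)\bigr).\label{E:we}
\end{gather}
With $Q$ ranging over the two-element subsets of $T$ which are not edges
of $\Gamma$, define
\[
\fm{defect}=\bigvee_Q\Dm[Q]\ \vee\ \fm{bad}_A\ \vee\ \fm{bad}_B\ \vee\
\bigl(\fm{tri}_A(X)\wedge\fm{tri}_B(Y)\wedge\neg\fm{ok}\bigr).
\]
The first disjunct is true iff (P1) fails. By Lemma \ref{L:ladder}.2,
one of the next two is satisfiable iff (P2) fails.

So assume (P2). By Lemma \ref{L:ladder}.1, the last disjunct is
unsatisfiable iff $\fm{ok}$ is true at $x$, for every value of $z$,
whenever $X$ lists a level $i$ of $A$ and $Y$ lists a level $j$ of $B$.
Consider such $X$ and $Y$. A point which sees a whole level sees all
preceding levels. Hence $c$, $c_{\tg h}$ and $c_{\tg v}$ are the sets of
cells with positions $(i,j)$, $(i,j+1)$ and $(i+1,j)$, respectively.
Here a position out of range gives the empty set. At $x$, the condition
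$\fm{first}(X)$ says that $i=0$, since only the points of level $0$ have
one-element traces. The condition $\neg\fm{all}(X^+)$ says that $i=n$.
The same applies to $Y$.

Now let $i$, $j$ and $z$ vary. Then \eqref{E:one} expresses (P3). Given
(P3), condition \eqref{E:anti} expresses (P4), condition \eqref{E:link}
expresses (P5), and \eqref{E:ns} and \eqref{E:we} together express (P6).
\end{proof}

\begin{lemma}\label{L:accept}
From $\pi\in\{0,1\}^*$ one can compute a condition $\fm{accept}_\pi$
which is satisfiable at a proper tagging iff its picture carries a word
in $U_\pi$. Its variables belong to a finite set independent of $\pi$.
\end{lemma}

\begin{proof}
Take a new variable $v_g$ for each $g\in G$, and let
$\hat g=v_g\wedge[T_0\cup\lambda(g)]$. Let $\fm{tile}$ be
\[
\neg\Dm\Bigl(C\wedge\neg\bigvee_{g\in G}\hat g\Bigr)\wedge
\bigwedge_{(g,g')\notin H}\neg\fm{link}_{\tg h}(\hat g,\hat g')\wedge
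\bigwedge_{(g,g')\notin V}\neg\fm{link}_{\tg v}(\hat g,\hat g').
\]
If this is true at $x$, choose for each cell some $g$ such that $\hat g$
is true there. By (P5), the result is a tiling. Conversely, given a
tiling, let $v_g$ denote the upward closure of the set of cells with
tile $g$. By (P4), $\hat g$ is true exactly at these cells, and so
$\fm{tile}$ is true at $x$. By Lemma \ref{L:tiles}, $\fm{tile}$ is
therefore satisfiable iff the picture carries a word in $U$.

The triples $X^{(0)}=([\{\tg a_k\}])_k$ and $Y^{(0)}=([\{\tg b_k\}])_k$
list level $0$ of $A$ and of $B$. Put $Y^{(j+1)}=(Y^{(j)})^+$. Then
$Y^{(j)}$ lists level $j$ of $B$ for $j\leq m$, and consists of empty
sets for $j>m$. Let $\ell_0=\Dm\tg 0\wedge\neg\Dm\tg 1$ and
$\ell_1=\Dm\tg 1\wedge\neg\Dm\tg 0$. Writing $\pi=\pi_0\pi_1\cdots$, put
\[
\fm{accept}_\pi=\fm{tile}\wedge
\bigwedge_{j<|\pi|}\Dm\bigl(\fm{cell}(X^{(0)},Y^{(j)})\wedge\ell_{\pi_j}\bigr).
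\]
The added conjuncts contain no variables other than tags, and they say
that row $0$ begins with $\pi$.
\end{proof}

We next construct the intended frames. It is essential that they admit
no unintended tagging, since such a tagging could have a defect.

\begin{lemma}\label{L:frames}
From $u\in\{0,1\}^*$ one can compute in logspace a rooted frame $F_u$
with exactly $|T|$ maximal points and exactly one tagging. This tagging
is proper, and its picture carries $u$.
\end{lemma}

\begin{proof}
Let $m=n+1=f(|u|)$, so that $n\geq1$. Let $P$ be the picture of this
size whose row $0$ spells $u\#\cdots\#$, with $\tg 0$ and $\tg 1$
occurring only at the first $|u|$ positions of that row. The frame has
the following points, and its order is generated by the stated
relations:
\begin{enumerate}
\item the tags, which are the maximal points;
\item copies of $\Lambda_n$ and $\Lambda_m$, whose levels $0$ are
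identified with $\{\tg a_0,\tg a_1,\tg a_2\}$ and
$\{\tg b_0,\tg b_1,\tg b_2\}$, respectively;
\item for each edge of $\Gamma$ contained in neither of these two sets,
a point below its two ends;
\item for each $(i,j)$, a point $c_{ij}$ below all of level $i$ of
$\Lambda_n$, all of level $j$ of $\Lambda_m$, and the tags in $P(i,j)$;
\item for each $(i,j)$, a point $l_{ij}$ below $c_{ij}$ and $\tg l$, and
a point $r_{ij}$ below $c_{ij}$ and $\tg r$;
\item for each $(i,j)$ with $j<m$, a point below $l_{ij}$, $r_{i,j+1}$
and $\tg h$, and for each $(i,j)$ with $i<n$, a point below $l_{ij}$,
$r_{i+1,j}$ and $\tg v$;
\item a root.
\end{enumerate}
Whether one point is below another is decided by comparing indices and
consulting $P$. So the frame is computable in logspace.

Only the root sees all tags. The points which see exactly two tags are
those of item 3 and those of level $1$ of the ladders. The pairs which
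they see are exactly the edges of $\Gamma$. Hence a permutation of $T$
gives a tagging at the root iff it maps edges to edges. Such a
permutation is an automorphism of $\Gamma$, and so it is the identity.

For this tagging, (P1) has just been checked. The sets $A$ and $B$ are
the two ladders. The cells are the points $c_{ij}$; they form an
antichain, and $c_{ij}$ has position $(i,j)$ and label $P(i,j)$. The
points which see a cell and exactly one of $\tg l,\tg r$ are those of
item 5, and each of them sees just one cell. The points which see a cell
and exactly one of $\tg h,\tg v$ are those of item 6. This gives (P5).
So the tagging is proper and has picture $P$.
\end{proof}

\begin{lemma}\label{L:rooted}
Suppose a rooted frame has at most $|T|$ maximal points, and all its
taggings are proper. Then all its taggings have the same picture.
\end{lemma}

\begin{proof}
Let $x_0$ be the root and $(x,\tau)$ a tagging. Then $x$ sees all
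maximal points, so $(x_0,\tau)$ is also a tagging. If $(x_0,\tau')$ is
another one, then $\tau^{-1}\tau'$ maps edges of $\Gamma$ to edges, by
(P1). So $\tau'=\tau$.

It remains to compare $(x,\tau)$ with $(x_0,\tau)$. Each ladder of the
first is an upward closed subset of the corresponding ladder of the
second. Levels are determined by lengths of chains and have three points
each, so it consists of an initial sequence of whole levels. Hence a
cell above $x$ has the same position and label in both taggings. The
last cell of $(x,\tau)$ has $\tg S$ and $\tg E$ in its label. By (P6),
it is also the last cell of $(x_0,\tau)$. The two pictures therefore
have the same size, and by (P3) they coincide.
\end{proof}

\section{The main result}\label{S:main}

\begin{theorem}\label{T:main}
There is a number $\kappa$ such that for every nontrivial
$L\in\mathrm{NP}$ there is an intuitionistic formula $\varphi$ in at
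most $\kappa$ variables with
\[
\Rr(\varphi)\equiv L\qquad\text{and}\qquad\Rf(\varphi)\equiv L^\vee.
\]
One can compute $\varphi$ from a nondeterministic machine for $L$ and a
polynomial time bound for it.
\end{theorem}

\begin{proof}
Take $\pi$ from Lemma \ref{L:univ}. Since $L\equiv U_\pi$, we also have
$L^\vee\equiv U_\pi^\vee$, and we may replace $L$ by $U_\pi$. Let
$\varphi$ be the formula which Lemma \ref{L:trans} gives for
\[
\fm{wide}\vee\bigl(\fm{tag}\wedge(\fm{defect}\vee\fm{accept}_\pi)\bigr).
\]
Its variables belong to a finite set independent of $\pi$. By Lemmas
\ref{L:tag}, \ref{L:defect} and \ref{L:accept}, an arbitrary frame
refutes $\varphi$ iff at least one of the following holds:
\begin{enumerate}
\item[(a)] some point sees more than $|T|$ maximal points;
\item[(b)] some tagging is not proper;
\item[(c)] the picture of some proper tagging carries a word in $U_\pi$.
\end{enumerate}

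By Lemma \ref{L:frames}, (a) and (b) fail for $F_u$, and (c) holds iff
$u\in U_\pi$. Thus $U_\pi\leq\Rr(\varphi)$. A disjoint union refutes
$\varphi$ iff one of its summands does, so
$U_\pi^\vee\leq\Rf(\varphi)$. Here the empty list is sent to a fixed
negative instance.

For the converse reductions, first check that the input is a frame, or a
rooted frame, as appropriate. If it is not, output a fixed negative
instance. A tagging is given by $|T|+1$ points, so the taggings can be
enumerated in logspace. By the observation following Lemma
\ref{L:ladder}, we can test (P2) and compute positions in logspace. The
other clauses of Definition \ref{D:proper} are then checked by a bounded
number of nested loops over points and positions. So (a) and (b) can be
decided in logspace. If either holds, output a fixed positive instance.

Otherwise, compute the picture of each tagging and list the words
carried by these pictures. The frame refutes $\varphi$ iff this list is
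in $U_\pi^\vee$. This proves $\Rf(\varphi)\leq U_\pi^\vee$. If the frame
is rooted, all entries of the list are equal, by Lemma \ref{L:rooted}.
In that case output the common entry, or a fixed negative instance if
the list is empty. This proves $\Rr(\varphi)\leq U_\pi$.
\end{proof}

The passage from $L$ to $L^\vee$ cannot be avoided, so the
classification is exact.

\begin{corollary}\label{C:exact}
Let $L$ be nontrivial.
\begin{enumerate}
\item $L\equiv\Rr(\varphi)$ for some intuitionistic $\varphi$ iff
$L\in\mathrm{NP}$.
\item $L\equiv\Rf(\varphi)$ for some intuitionistic $\varphi$ iff
$L\in\mathrm{NP}$ and $L^\vee\leq L$.
\end{enumerate}
\end{corollary}

\begin{proof}
The directions from right to left follow from Theorem \ref{T:main},
since $L\leq L^\vee$. Conversely, both refutation problems are in NP,
which is closed under $\leq$. Taking the disjoint union of those entries
of a list which are frames gives $\Rf(\varphi)^\vee\leq\Rf(\varphi)$; if
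there are no such entries, we output a negative instance. Hence
$L\equiv\Rf(\varphi)$ implies $L^\vee\leq L$.
\end{proof}

For example, there are formulas for which $\Rf(\varphi)$ is NL-complete
or P-complete. There are also formulas for which it is polynomial-time
Turing equivalent to graph isomorphism, or to factoring.

In the next corollary, Kripke frames have an arbitrary binary relation,
and modal variables range over arbitrary subsets. It applies to the
class of all finite Kripke frames, and to the finite frames of K4, S4,
Grz and GL.

\begin{corollary}\label{C:modal}
Let $\mathcal K$ be a logspace decidable class of finite Kripke frames
which contains all finite partial orders or all finite strict partial
orders. For every nontrivial $L\in\mathrm{NP}$ there is a modal formula
$\psi$, computable as in Theorem \ref{T:main}, such that the set of
frames in $\mathcal K$ refuting $\psi$ is logspace equivalent to
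$L^\vee$.
\end{corollary}

\begin{proof}
A finite Kripke frame validates the Grzegorczyk axiom iff it is a
partial order, and it validates the L\"ob axiom iff it is a strict
partial order \cite{CZ97}. Take the condition used in the proof of
Theorem \ref{T:main}, and obtain $\theta$ by replacing every variable
$p$ with $\neg\Dm\neg p$. On a partial order, these formulas range over
exactly the upward closed sets.

In the first case, let $\psi$ be the conjunction of $\neg\theta$ and the
Grzegorczyk axiom. A Kripke frame refutes $\psi$ iff it is not a partial
order or belongs to $\Rf(\varphi)$. The first alternative and membership
in $\mathcal K$ are decidable in logspace, so the theorem applies. In
the second case, use the L\"ob axiom and replace every $\Dm\alpha$ in
$\theta$, recursively, by $\alpha\vee\Dm\alpha$. The same argument then
applies to the reflexive closure of the frame.
\end{proof}

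\begin{corollary}\label{C:nodich}
Assume $\mathrm P\neq\mathrm{NP}$. The following hold both for
intuitionistic and for modal formulas.
\begin{enumerate}
\item For some formula, validity in finite frames is neither in P nor
coNP-hard.
\item It is undecidable whether validity of a given formula in finite
frames is in P.
\end{enumerate}
\end{corollary}

\begin{proof}
(Part 1) By Ladner's theorem \cite{La75}, if
$\mathrm P\neq\mathrm{NP}$, then some
$L\in\mathrm{NP}\setminus\mathrm P$ is not NP-hard under polynomial-time
Turing reductions. Theorem \ref{T:main} and Corollary \ref{C:modal} give
validity problems which are equivalent to $L$ under such reductions.

(Part 2) For a Turing machine $M$, let
\[
L_M=\{0\}\cup\{1w\mid w\in\mathrm{SAT}\text{ and $M$ halts on empty
input within $|w|$ steps}\}.
\]
A nondeterministic machine for $L_M$ and a polynomial time bound can be
computed from $M$. Hence so can the corresponding formula. If $M$ does
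not halt, then $L_M=\{0\}$, and validity of the formula is decidable in
logspace. If $M$ halts, then $L_M$ is NP-complete, and validity is
coNP-complete. An algorithm recognizing the tractable cases would
therefore solve the halting problem.
\end{proof}

\section{Conclusion}\label{S:con}

Refutation problems have two evident properties: they lie in NP, and
disjoint union acts on them as disjunction. By Corollary \ref{C:exact},
these are the only restrictions on their logspace degrees. Closure of
validity under p-morphic images imposes no further restriction, and
neither does the use of upward closed valuations. A dichotomy can
therefore be expected only for special classes of formulas or frames.

The frames $F_u$ have unbounded width and unbounded depth. For width
this is necessary. If antichains have at most $w$ elements, every upward
closed set is generated by at most $w$ points. Valuations can then be
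enumerated in logspace, and every validity problem is in logspace. For
depth our method gives no answer. At bounded depth, a model in finitely
many variables has a p-morphic image of bounded size, so nothing like
our ladders is available. The classification for frames of a fixed depth
is not settled here.

We have also made no attempt to minimize $\kappa$. Our control over
arbitrary frames begins by counting their maximal points, and this
already uses many variables. We do not know whether Theorem \ref{T:main}
holds with $\kappa=2$.

\begin{thebibliography}{99}

\bibitem{BCY26}
J.~van Benthem, B.~ten Cate, and X.~Yang.
\newblock When do modal definability and preservation theorems transfer
to the finite?
\newblock arXiv:2603.12171, 2026.

\bibitem{Bu17}
A.~Bulatov.
\newblock A dichotomy theorem for nonuniform CSPs.
\newblock In {\em Proceedings of FOCS}, pages 319--330, 2017.

\bibitem{CC95}
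A.~Chagrov and L.~Chagrova.
\newblock Algorithmic problems concerning first-order definability of
modal formulas on the class of all finite frames.
\newblock {\em Studia Logica}, 55:421--448, 1995.

\bibitem{CZ97}
A.~Chagrov and M.~Zakharyaschev.
\newblock {\em Modal Logic}.
\newblock Oxford University Press, 1997.

\bibitem{CK95}
R.~Chang and J.~Kadin.
\newblock On computing Boolean connectives of characteristic functions.
\newblock {\em Mathematical Systems Theory}, 28:173--198, 1995.

\bibitem{EB97}
P.~van Emde Boas.
\newblock The convenience of tilings.
\newblock In {\em Complexity, Logic, and Recursion Theory}, pages
331--363. Marcel Dekker, 1997.

\bibitem{FV98}
T.~Feder and M.~Vardi.
\newblock The computational structure of monotone monadic SNP and
constraint satisfaction: a study through Datalog and group theory.
\newblock {\em SIAM Journal on Computing}, 28:57--104, 1998.

\bibitem{Fi74}
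K.~Fine.
\newblock An ascending chain of S4 logics.
\newblock {\em Theoria}, 40:110--116, 1974.

\bibitem{La75}
R.~Ladner.
\newblock On the structure of polynomial time reducibility.
\newblock {\em Journal of the ACM}, 22:155--171, 1975.

\bibitem{LSW19}
C.~Lutz, I.~Seylan, and F.~Wolter.
\newblock The data complexity of ontology-mediated queries with closed
predicates.
\newblock {\em Logical Methods in Computer Science}, 15(3), 2019.

\bibitem{MT46}
J.~C.~C. McKinsey and A.~Tarski.
\newblock On closed elements in closure algebras.
\newblock {\em Annals of Mathematics}, 47:122--162, 1946.

\bibitem{RS25}
P.~Rz\c{a}\.zewski and M.~Stronkowski.
\newblock Tabular intermediate logics comparison.
\newblock arXiv:2509.06841, 2025.

\bibitem{Sh78}
V.~Shehtman.
\newblock An undecidable superintuitionistic propositional calculus.
\newblock {\em Doklady Akademii Nauk SSSR}, 240:549--552, 1978.

\bibitem{Ta26}
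T.~Takahashi.
\newblock Elementary modal logics and circuit complexity.
\newblock arXiv:2609.10872, 2026.

\bibitem{Th75}
S.~K. Thomason.
\newblock Reduction of second-order logic to modal logic.
\newblock {\em Zeitschrift f\"ur mathematische Logik und Grundlagen der
Mathematik}, 21:107--114, 1975.

\bibitem{Zh20}
D.~Zhuk.
\newblock A proof of the CSP dichotomy conjecture.
\newblock {\em Journal of the ACM}, 67(5), 2020.

\end{thebibliography}
\end{document}
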